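\documentclass{iopart}

\usepackage[english]{babel}
\usepackage{amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{result}{Result}

\begin{document}

\title[Lifetime of quasi-stationary states in the dissipative CARL]{Lifetime of quasi-stationary states in the dissipative Collective Atomic Recoil Laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lifetime of magnetized Quasi-Stationary States (QSS) is studied for the Collective Atomic Recoil Laser (CARL) with cavity losses $\kappa$ and detuning $\delta$. This device has been proposed as a realization of the Hamiltonian Mean-Field (HMF) model and of its out-of-equilibrium phase transition, on the basis of a formal elimination of the field and of simulations. Here the link is proved, with errors independent of the number of atoms, and the magnetized phase is shown to be a transient. In the Vlasov limit, for every $\kappa>0$, every $\delta$ and every bounded initial distribution of finite energy, the mean square bunching over a time $T$ is $O(T^{-1/4})$. The atomic recoil then grows at most as $T^{1/4}$, more slowly than the $T^{1/3}$ law of a perfectly bunched cloud. In the HMF regime no magnetized state of given phase-space density outlives a constant times $|\delta|^3/\kappa$, and a waterbag that does live for a time of this order is constructed. The maximal lifetime is thus of exact order $|\delta|^3/\kappa$.
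\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stellar systems, plasmas and two-dimensional flows are all governed by long-range interactions, and all can remain far from equilibrium for very long times~\cite{campa}. Few of them can be prepared at will in a laboratory. Cold atoms coupled by the light of a cavity are an exception, but a cavity loses photons. It is therefore important to know which long-range phenomena survive the losses, and for how long.

The reference model for these phenomena is the Hamiltonian Mean-Field (HMF) model~\cite{antoni}. In its ferromagnetic version, $N$ particles on a circle obey
\beq
\frac{d\theta_j}{d\tau}=v_j,\qquad \frac{dv_j}{d\tau}=-\im\big(b\,e^{i\theta_j}\big),\qquad b=\frac1N\sum_{k=1}^N e^{-i\theta_k}.\label{hmf}
\eeq
The modulus $M=|b|$ is the magnetization, called bunching in optics. The energy per particle,
\beq
U=\frac{\av{v^2}}{2}+\frac{1-M^2}{2},\label{energy}
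\eeq
is conserved, where brackets denote the average over the particles. After a short transient the system settles in a Quasi-Stationary State (QSS), whose lifetime diverges with $N$~\cite{yamaguchi}. The QSS may or may not be magnetized, and the theory of Lynden-Bell~\cite{LB} predicts an out-of-equilibrium phase transition between the two cases~\cite{antoniazzi}.

Bachelard {\it et al}~\cite{bachelard10} proposed to observe this transition with the Collective Atomic Recoil Laser (CARL)~\cite{bonifacio}. They eliminated the cavity field by neglecting its time derivative, and obtained (\ref{hmf}) when the detuning $\delta$ is large compared with the losses $\kappa$. Their simulations reproduce the HMF phase diagram at a finite time. They also found a lasing transition in a good cavity. The error of the elimination was not estimated, and the long-time fate of the magnetized phase was left open.

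Several works bear on this question. Kruse {\it et al}~\cite{kruse} derived a $t^{1/3}$ law for the velocity of a perfectly bunched cloud, and saw in simulations that the bunching of an extended cloud slowly decreases. Bachelard, Piovella and Gupta~\cite{bachelard19} studied the eliminated model at resonance, and found unmagnetized QSS with a lifetime growing with $N$. External noise is known to limit the lifetime of QSS~\cite{gupta}, whereas dissipation in a standing-wave cavity can slow relaxation down~\cite{schutz}. In plasma physics, trapped clumps that accelerate together with a damped wave are described by formal adiabatic theories~\cite{berk,hezaveh}. To our knowledge, neither a proof that the bunching must disappear nor matching bounds on its lifetime have been given.

This paper supplies both, for the full CARL equations. Its main conclusion is that, in the limit of many atoms and at a given rescaled phase-space density,
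\beq
\mbox{the longest lifetime of a magnetized state is of order }\ |\delta|^3/\kappa .\label{main}
\eeq

Section~\ref{sec:link} recalls the CARL equations and turns the link with the HMF model into an estimate that is uniform in $N$. Every state with $U<1/2$ is found to stay magnetized for a time at least of order $|\delta|^{3/2}/\kappa$.

Section~\ref{sec:decay} shows that the bunching of every bounded distribution decays in time average, for all $\kappa>0$ and all $\delta$. No smallness, smoothness or stability assumption is made. This gives the upper bound in (\ref{main}).

Section~\ref{sec:long} gives the lower bound, by constructing an accelerating waterbag. Section~\ref{sec:ccl} discusses the consequences for experiments and the questions that remain open.

\section{The dissipative CARL as a long-range interacting system\label{sec:link}}

In the dimensionless variables of~\cite{bachelard10}, the phase $\theta$ and momentum $p$ of each atom and the amplitude $A$ of the backscattered wave obey
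\beq
\dot\theta=p,\qquad \dot p=-2\,\re\big(Ae^{i\theta}\big),\qquad \dot A=b-(\kappa-i\delta)A,\label{carl}
\eeq
with $b=\av{e^{-i\theta}}$ and $\kappa>0$. We label the atoms by their initial conditions, distributed according to a probability measure $f_0$ on $\mathbb{T}\times\mathbb{R}$, where $\mathbb{T}=\mathbb{R}/2\pi\mathbb{Z}$. Brackets denote the average over $f_0$, and $\|h\|=\av{|h|^2}^{1/2}$. We always assume $\|p(0)\|<\infty$. A sum of $N$ point masses gives the $N$-body system, and a density gives its Vlasov limit.

Three standard facts will be used. First, $|A(t)|\le|A(0)|+1/\kappa$. Second, for any continuous $A(t)$ the atomic flow preserves area, so a bound $f_0\le F$ holds at all times. Third, for two solutions with paired atoms, the quantity $\av{|\theta_1-\theta_2|+|p_1-p_2|}+|A_1-A_2|$ grows at most exponentially, because the right-hand sides of (\ref{carl}) are Lipschitz for bounded $A$. This is Dobrushin's estimate~\cite{dobrushin,firpo}, which underlies existence and uniqueness. It also shows that the $N$-body $b$ and $A$ converge to the Vlasov ones on bounded time intervals when the initial measures converge in the Wasserstein distance $W_1$.

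The ferromagnetic HMF model arises for $\delta=-\Delta<0$. We introduce\footnote{The factor in the rescaling of time is the inverse of the one printed in~\cite{bachelard10}, as $d\theta/d\tau=v$ requires.}
\beq
\tau=t\sqrt{\frac2\Delta},\quad v=p\sqrt{\frac\Delta2},\quad B=i\Delta A,\quad \alpha=\frac\kappa\Delta,\quad \eta=\frac{\sqrt2}{\Delta^{3/2}}.
\eeq
With subscripts for derivatives, (\ref{carl}) becomes
\beq
\theta_\tau=v,\qquad v_\tau=-\im\big(Be^{i\theta}\big),\qquad \eta B_\tau=i(b-B)-\alpha B.\label{scaled}
\eeq
By the {\it HMF regime} we mean
\beq
\eta\le\alpha\le\alpha_0,\qquad\mbox{that is}\qquad \sqrt{2/\Delta}\le\kappa\le\alpha_0\Delta,\label{regime}
\eeq
where $\alpha_0<1$ is a small constant. Any fixed $\kappa$ satisfies (\ref{regime}) for large $\Delta$. The initial data are taken such that
\beq
\|v(0)\|\le K,\qquad |B(0)|\le K,\label{data}
\eeq
for some $K\ge1$. An initially empty cavity is allowed. In the rest of this section the constants depend only on $K$.

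We first bound the field. Let $W=(1-i\alpha)B-b$, so that $W=i\eta B_\tau$ and
\[
W_\tau=-\frac{i+\alpha}{\eta}\,W-b_\tau .
\]
Since $|b_\tau|\le\|v\|$, we get $|W(\tau)|\le|W(0)|+(\eta/\alpha)\sup_{[0,\tau]}\|v\|$. Hence $|B|\le C$ as long as $\|v\|\le K+2$.

The term $W$ need not be small, but it oscillates rapidly and can be absorbed in the velocity. Insert $B=b+i\alpha B+i\eta B_\tau$ in the force, and set $w=v+\eta\,\re(Be^{i\theta})$. Then, exactly,
\beq
\theta_\tau=w+e_1,\qquad w_\tau=-\im\big(be^{i\theta}\big)+e_2,\label{perturbed}
\eeq
where
\[
e_1=-\eta\,\re\big(Be^{i\theta}\big),\qquad e_2=-\alpha\,\re\big(Be^{i\theta}\big)-\eta v\,\im\big(Be^{i\theta}\big).
\]
As long as $\|v\|\le K+2$ we have $\|e_1\|+\|e_2\|\le C\alpha$. The energy (\ref{energy}) computed with $w$ in place of $v$ has derivative $\av{we_2}+\av{e_1\im(be^{i\theta})}$, and differs from $U$ by $O(\eta)$. Therefore
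\beq
|U(\tau)-U(0)|\le C\alpha(1+\tau).\label{drift}
\eeq
In particular $\|v\|^2\le2U\le K^2+2$ for $\tau\le c/\alpha$, if $c$ and $\alpha_0$ are small enough. By continuity, the condition $\|v\|\le K+2$ holds on this whole interval.

Let now $(\theta^H,v^H)$ be the HMF solution with the same atomic initial data. The HMF forces of two configurations differ by at most $2\|\theta-\theta^H\|$ in norm. By (\ref{perturbed}), the distance $d=\sqrt2\,\|\theta-\theta^H\|+\|w-v^H\|$ satisfies $d_\tau\le\sqrt2\,d+C\alpha$, with $d(0)\le C\eta$. Since also $M^2\ge1-2U$, we have proved the following.

\begin{result}\label{r1}
For each $K\ge1$ there are $\alpha_0,c,C>0$ such that, under (\ref{regime}) and (\ref{data}), for any initial measure and for $0\le\tau\le c/\alpha$,
\[
\|\theta-\theta^H\|+\|v-v^H\|\le C\alpha\,e^{\sqrt2\,\tau},\qquad M^2\ge1-2U(0)-C\alpha(1+\tau).
\]
\end{result}

For small $\alpha$, a state with $U(0)<1/2$ thus stays magnetized up to $\tau$ of order $1/\alpha$, that is up to $t$ of order $\Delta^{3/2}/\kappa$, whatever the value of $N$.

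\section{The decay of the bunching\label{sec:decay}}

We return to (\ref{carl}), with arbitrary $\kappa>0$ and $\delta\in\mathbb{R}$. Let
\[
\beta=\frac1T\int_0^TM^2\,dt,\qquad \bar I=\frac1T\int_0^T|A|^2\,dt,\qquad X=2\kappa T\bar I,
\]
so that $X$ measures the light that has left the cavity by the time $T$. The argument has two parts. The balance laws force the wave to become weak, and a weak wave cannot keep a bounded distribution bunched.

With $u=p+\delta$, differentiation of (\ref{carl}) gives
\begin{eqnarray}
\frac{d}{dt}\Big(\av{u}+|A|^2\Big)=-2\kappa|A|^2,\label{mom}\\
\frac{d}{dt}\Big(\frac{\|u\|^2}{2}+2\,\im(Ab^*)\Big)=-2\kappa\,\im(Ab^*).\label{en}
\end{eqnarray}
For $\kappa=0$ these are the usual constants of motion. By the Cauchy--Schwarz inequality, $4\kappa\int_0^T|A|M\,dt\le(8\kappa T\beta X)^{1/2}$. Hence (\ref{en}) yields
\[
\|u(T)\|\le\|u(0)\|+2|A(0)|^{1/2}+2|A(T)|^{1/2}+(8\kappa T\beta X)^{1/4}.
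\]
On the other hand, (\ref{mom}) gives $X\le\|u(0)\|+|A(0)|^2-|A(T)|^2+\|u(T)\|$. We combine the two, and use $2r^{1/2}\le2+r^2$ together with Young's inequality in the form
\[
(8\kappa T\beta X)^{1/4}\le\frac14X+\frac34(8\kappa T\beta)^{1/3}.
\]
The outcome is
\beq
X\le D+(8\kappa T\beta)^{1/3},\qquad D=3\big(\|p(0)+\delta\|+|A(0)|^2+2\big).\label{recoil}
\eeq
This holds for every initial measure. As $\beta\le1$, it implies $\bar I=O(T^{-2/3})$.

For a perfectly bunched cold cloud, (\ref{recoil}) is attained up to the factor $(4/3)^{1/3}$. Indeed $\psi=Ae^{i\theta}$ then obeys $\dot\psi=1-(\kappa-iu)\psi$, with $\dot u=-2\,\re\psi$. It follows that
\[
\psi=\frac{1-\dot\psi}{\kappa-iu},\qquad \frac{d}{dt}|\dot\psi|\le-\kappa|\dot\psi|+2|\psi|^2 .
\]
If $X$ were bounded, $u$ would be bounded and $\dot\psi$ would tend to zero. Then $|\psi|$ would be bounded below, which is a contradiction. So $u\sim-X\to-\infty$, and $\psi$ and $\dot\psi$ tend to zero. Therefore $\dot X\sim2\kappa/X^2$ and $X^3\sim6\kappa T$, which is the law of~\cite{kruse}.

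We now assume that $f_0$ is a density with $f_0\le F$, and we bound $\beta$ in terms of $\bar I$. Estimates of this kind are known as velocity averaging lemmas~\cite{glps,diperna}. We derive the form we need directly, with a stopping-time argument of Calder\'on--Zygmund type. The derivation does not use the equation for $A$, and only requires a total mass of at most one.

Consider a time interval $J=[t_J,t_J+\ell]$, and let $E_J=\int_J|A|^2dt$. Label the atoms by their coordinates $(\theta_0,p_0)$ at time $t_J$, whose density is $f_J\le F$. Define
\[
G(t,p_0)=\int_{t_J}^tA(s)\,e^{ip_0(s-t_J)}ds,\qquad \Psi(p_0)^2=4\ell\int_J|G(t,p_0)|^2dt .
\]
Plancherel's theorem in $p_0$ gives
\beq
\int\Psi^2\,d\theta_0\,dp_0\le16\pi^2\ell^2E_J.\label{psi}
\eeq
Call an atom {\it free on} $J$ if $\Psi(p_0)\le1$. By (\ref{psi}), the atoms that are not free on $J$ have a mass of at most $16\pi^2F\ell^2E_J$.

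Free atoms move almost ballistically. The deviation $\chi=\theta-\theta_0-p_0(t-t_J)$ obeys $\ddot\chi=-2\,\re(e^{i\theta_0}e^{i\chi}\partial_tG)$. An integration by parts gives
\[
|\dot\chi|\le2|G|+Y,\qquad Y(t)=2\int_{t_J}^t|G|\,|\dot\chi|\,ds .
\]
Then $\dot Y\le4|G|^2+2|G|Y$. Since $2\int_J|G|\,dt\le\Psi$, Gronwall's lemma gives $Y\le e^{\Psi}\Psi^2/\ell$. For a free atom, therefore,
\beq
\Big(\ell\int_J\dot\chi^2dt\Big)^{1/2}\le\Psi+e^\Psi\Psi^2\le4\Psi.\label{free}
\eeq

Let $S$ be any set of atoms that are free on $J$. Write $|S|$ for its mass and $b_S$ for its contribution to $b$. The free-streaming operator
\[
\cT[h](t)=\int h(\theta_0,p_0)\,e^{-i\theta_0-ip_0(t-t_J)}d\theta_0\,dp_0
\]
satisfies $\|\cT[h]\|_{L^2(\mathbb{R})}\le2\pi\|h\|_{L^2(d\theta_0dp_0)}$, again by Plancherel's theorem. Moreover
\[
b_S(t)=\cT[f_J1_S](t)-i\int_{t_J}^t\cT\big[f_J1_S\,\dot\chi(s)e^{-i\chi(s)}\big](t)\,ds .
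\]
We apply Minkowski's inequality, then the Cauchy--Schwarz inequality in $s$, and finally (\ref{free}) and (\ref{psi}). This gives
\beq
\|b_S\|_{L^2(J)}\le2\pi(F|S|)^{1/2}+32\pi^2F\ell\,E_J^{1/2}.\label{local}
\eeq

Each atom is now treated on the longest interval on which it is free. Cut $[0,T]$ into $n$ intervals of length $L=T/n$, and halve them repeatedly, so that the intervals of level $j$ have length $\ell_j=2^{-j}L$. Let $S_J$ be the set of atoms that are free on $J$ but on none of its ancestors. Since $\Psi\le2\ell^2\sup|A|$, all atoms are free on short enough intervals. So for almost every $t$ the sets $S_J$ with $J\ni t$ form a finite partition of the atoms. Thus $b=\sum_jb_j$, where $b_j=b_{S_J}$ on each interval $J$ of level $j$.

At level $0$ we use $|S_J|\le1$ in (\ref{local}) and sum the squares over $J$:
\[
\|b_0\|_{L^2(0,T)}\le2\pi(FT/L)^{1/2}+32\pi^2FL\,(T\bar I)^{1/2}.
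\]
At a level $j\ge1$, the atoms of $S_J$ are not free on the parent $J'$ of $J$, so that $|S_J|\le64\pi^2F\ell_j^2E_{J'}$. The right-hand side of (\ref{local}) is then at most $48\pi^2F\ell_jE_{J'}^{1/2}$. Each parent has two children, whence
\[
\|b_j\|_{L^2(0,T)}\le48\sqrt2\,\pi^2F\ell_j\,(T\bar I)^{1/2}.
\]
Summing over $j$, we find $\beta^{1/2}\le2\pi(F/L)^{1/2}+100\pi^2FL\bar I^{1/2}$. The choice $n=\lfloor T(F\bar I)^{1/3}\rfloor+1$ gives, with an absolute constant $C$,
\beq
\beta\le C\Big(\frac FT+F^{4/3}\bar I^{1/3}\Big).\label{disp}
\eeq

It remains to combine the two parts. Inequality (\ref{recoil}) reads
\beq
\bar I\le\frac{D}{2\kappa T}+\frac{\beta^{1/3}}{(\kappa T)^{2/3}}.\label{ibar}
\eeq
Inserting it in (\ref{disp}) produces the term $CF^{4/3}(\kappa T)^{-2/9}\beta^{1/9}$. By Young's inequality this is at most $\beta/9+C'F^{3/2}(\kappa T)^{-1/4}$, and $\beta/9$ is absorbed in the left-hand side.

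\begin{result}\label{r2}
Let $\kappa>0$, $\delta\in\mathbb{R}$, $A(0)\in\mathbb{C}$, and let $f_0\le F$ be a probability density with $\|p(0)\|<\infty$. With $D$ as in (\ref{recoil}) and an absolute constant $C$, for all $T>0$,
\beq
\frac1T\int_0^TM^2dt\le C\left[\frac FT+\Big(\frac{F^4D}{\kappa T}\Big)^{1/3}+\Big(\frac{F^6}{\kappa T}\Big)^{1/4}\right].\label{decay}
\eeq
Consequently, by (\ref{ibar}) and (\ref{mom}), as $T\to\infty$,
\[
\beta=O(T^{-1/4}),\qquad \bar I=O(T^{-3/4}),\qquad |\av{p(T)}|=O(T^{1/4}).
\]
\end{result}

If the density $f_0$ is unbounded, $\beta$ still tends to zero. To see this, apply (\ref{disp}) to the part $\min(f_0,F)$, which is transported by the same field, and recall that $\bar I\to0$. The remaining atoms contribute at most their mass to $M$, and this mass tends to zero as $F\to\infty$.

Let us finally specialize to the HMF regime. Let $\mathcal{C}_K$ be the class of initial data that satisfy (\ref{data}) and whose density in the variables $(\theta,v)$ is at most $K$. Every waterbag of the HMF phase diagram with nonzero area belongs to such a class. Define the lifetime at level $m>0$ by
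\[
t_m=\sup\{T:\ \beta(T)\ge m^2\},
\]
with $t_m=0$ if the set is empty. In $\mathcal{C}_K$ we may take $F=K\sqrt{\Delta/2}$, and $D\le C_K\Delta$ for $\Delta\ge1$. If $\kappa\le\Delta$, the three terms of (\ref{decay}) are bounded by multiples of $\lambda$, $\lambda^{1/3}$ and $\lambda^{1/4}$, where $\lambda=\Delta^3/\kappa T$. Since also $\beta\le1$, we obtain the upper bound in (\ref{main}).

\begin{result}\label{r3}
If $\Delta\ge1$ and $0<\kappa\le\Delta$, all data in $\mathcal{C}_K$ satisfy, with a constant $C_K$ depending only on $K$,
\[
\beta(T)\le C_K\Big(\frac{\Delta^3}{\kappa T}\Big)^{1/4},\qquad t_m\le\frac{C_K^4}{m^8}\,\frac{\Delta^3}{\kappa}.
\]
\end{result}

\section{The long-lived waterbag\label{sec:long}}

In rescaled time, the bound of Result~\ref{r3} is of order $1/\varepsilon$, where
\[
\varepsilon=\alpha\eta,\qquad \varepsilon\tau=2\kappa t/\Delta^3 .
\]
This is much longer than the time $1/\alpha$ reached in Section~\ref{sec:link}. We now construct a solution that stays magnetized that long. It is a trapped waterbag that accelerates with its own wave, like the clumps of~\cite{berk,hezaveh}.

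We first build an approximate solution with an error $e^{-c/\varepsilon}$, by an iteration on shrinking complex domains in the manner of Neishtadt~\cite{neishtadt,kristiansen}. This error then beats the exponential growth allowed by Gronwall's lemma on a time of order $1/\varepsilon$, so no stability property is needed. A similar use of exponentially small errors is made in~\cite{hankwan}. Throughout the section (\ref{regime}) is assumed, and the constants are independent of $\alpha$ and $\eta$.

We work in a moving frame $\varphi(\tau)$, with
\[
x=\theta-\varphi,\qquad y=v-\varphi_\tau,\qquad Z=Be^{i\varphi},\qquad \hat b=\av{e^{-ix}}.
\]
Equations (\ref{scaled}) become
\beq
x_\tau=y,\qquad y_\tau=-\im\big(Ze^{ix}\big)+\gamma,\qquad \eta Z_\tau=i\hat b-(ig+\alpha)Z,\label{frame}
\eeq
where $g=1-\eta\varphi_\tau$ and $\gamma=-\varphi_{\tau\tau}=g_\tau/\eta$. The product $g\Delta$ is the Doppler-shifted detuning. For a real field $Z=R$, the last equation splits into
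\beq
\av{\cos x}=gR,\qquad \av{\sin x}=\alpha R+\eta R_\tau.\label{field}
\eeq

The boundary of the waterbag is sought as a closed curve $\Gamma(\tau)$, given by
\[
x=a\,\xi(\vartheta,\tau),\qquad y=\cD x,\qquad \cD=\omega(\tau)\,\partial_\vartheta+\partial_\tau,\qquad \vartheta\in\mathbb{T}.
\]
Here $a$ is a small size, to be fixed independently of $\alpha$ and $\eta$. We set
\[
\Sigma=\oint y\,dx,\qquad \av{h(x)}_\Gamma=\frac1\Sigma\oint h(x)\,y\,dx,\qquad \av{y}_\Gamma=\frac{1}{2\Sigma}\oint y^2dx .
\]
For a simple clockwise curve these are the enclosed area and the averages over it, by Green's formula. Guided by the momentum balance, we {\it define}
\begin{eqnarray}
q=\varepsilon\int_0^\tau R^2d\tau',\qquad g=1+q+\frac{\eta^2R^2}{2}+\eta\av{y}_\Gamma,\label{gdef}\\
\gamma=\alpha R^2+\eta RR_\tau+\partial_\tau\av{y}_\Gamma .\label{gammadef}
\end{eqnarray}
Then $g_\tau=\eta\gamma$ holds identically. The unknown is $z(\tau)=(\xi(\cdot,\tau),\omega,R,\mu)$, and the equations are
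\begin{eqnarray}
\cD^2\xi+a^{-1}\big(R\sin a\xi-\gamma\big)+\mu\,\xi_\vartheta=0,\label{s1}\\
\Sigma/a^2=\pi,\qquad \int_{\mathbb{T}}\xi\sin\vartheta\,d\vartheta=0,\qquad \av{\cos x}_\Gamma=gR.\label{s2}
\end{eqnarray}
The multiplier $\mu$ is an artificial friction, which will turn out to be negligible. The second equation of (\ref{field}) will be recovered afterwards.

For fixed $a>0$, the system (\ref{s1})--(\ref{s2}) has the form
\[
\cF(z,z_\tau,z_{\tau\tau},q;\alpha,\eta)=0 .
\]
The first three arguments lie in the complex Banach space $C^2(\mathbb{T})\times\mathbb{C}^3$, and the values lie in $C^0(\mathbb{T})\times\mathbb{C}^3$. The map $\cF$ is holomorphic where $\Sigma\neq0$, and real on real arguments.

Set first all arguments except $z$ to zero. Then $\gamma=0$ and $g=1$, and the resulting map is holomorphic in $a$ also at $a=0$. At $a=0$ it vanishes at $z_\circ=(\cos\vartheta,1,1,0)$. Its derivative there sends $(h,\omega_1,R_1,\mu_1)$ to the four quantities
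\begin{eqnarray*}
h_{\vartheta\vartheta}+h+(R_1-2\omega_1)\cos\vartheta-\mu_1\sin\vartheta,\\
\pi\omega_1+2\int_{\mathbb{T}} h\cos\vartheta\,d\vartheta,\qquad \int_{\mathbb{T}} h\sin\vartheta\,d\vartheta,\qquad -R_1 .
\end{eqnarray*}
This linear map is invertible. The last quantity gives $R_1$. The $\cos\vartheta$ and $\sin\vartheta$ components of the first give $\omega_1$ and $\mu_1$. Its other components give $h$ up to multiples of $\cos\vartheta$ and $\sin\vartheta$, which the two middle quantities determine. By the implicit function theorem, for small $a$ there is a real solution close to $z_\circ$, with an invertible derivative. We fix such an $a\in(0,1/10]$.

A second application of the theorem solves $\cF=0$ for its first argument:
\[
z=\cG(z_\tau,z_{\tau\tau},q;\alpha,\eta).
\]
The map $\cG$ is holomorphic when all its arguments have norm at most some $r_0>0$. It is real on real arguments, and Lipschitz with a constant $\Lambda\ge1$. We take $a$, and then $r_0$, so small that the following properties hold on this domain. One has $|R|\le2$. For real arguments, $R\ge1/2$, $1/2\le g\le2$ and $|\gamma|\le1$. Finally, the curve $(x,y)/a$ is $C^1$-close to $(\cos\vartheta,-\sin\vartheta)$, so that $\Gamma$ is simple, clockwise and contained in the square $|x|,|y|\le2a$. We require $\alpha_0\le r_0$.

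We now iterate. Let $\nu=12\Lambda$ and $\sigma=\min(r_0/8,\,1/(32\Lambda))$, and let $\mathbb{D}_n$ be the complex disc $|\tau|<2\sigma/\varepsilon-n\nu$. Start from the constant function $z_0=\cG(0,0,0;\alpha,\eta)$, and set
\[
z_{n+1}=\cG\Big(\partial_\tau z_n,\ \partial_\tau^2z_n,\ \varepsilon\int_0^\tau R_n^2\,d\tau';\ \alpha,\eta\Big)\qquad\mbox{on }\mathbb{D}_{n+1}.
\]
Let $d_n$ be the supremum of the norm of $z_{n+1}-z_n$ on $\mathbb{D}_{n+1}$. The third argument of $\cG$ is at most $8\sigma$ in modulus, so $d_0\le8\Lambda\sigma$. Cauchy's estimates and the inequality $|R_n^2-R_{n-1}^2|\le4d_{n-1}$ give
\[
d_n\le\Lambda\Big(\frac1\nu+\frac2{\nu^2}+8\sigma\Big)d_{n-1}\le\frac{d_{n-1}}2 .
\]
The same estimates bound $\partial_\tau z_n$ and $\partial_\tau^2z_n$ on $\mathbb{D}_{n+1}$ by $(2/\nu)\sum_{k<n}d_k\le3\sigma$. By induction, all arguments stay in the domain of $\cG$.

We stop at $n=\lfloor\sigma/\varepsilon\nu\rfloor-1$ and write $z$ for $z_n$. Since $\cF$ vanishes when its first argument $z_n$ is replaced by $z_{n+1}$, the function $z$ solves (\ref{s1})--(\ref{s2}) on the disc $|\tau|<\sigma/\varepsilon$ up to an error $O(d_n)=O(\varrho)$, where
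\[
\varrho=e^{-c_1/\varepsilon},\qquad c_1=\frac{\sigma\ln2}{\nu}.
\]
From now on $\tau$ is real, with $0\le\tau\le\sigma/2\varepsilon$.

Let us check that $\mu$ is negligible and that (\ref{field}) holds. Since $\cD$ commutes with $\partial_\vartheta$ and $\cD x=y$, any smooth function $h$ satisfies
\beq
\frac{d}{d\tau}\oint h(y)\,dx=\oint h'(y)\,(\cD y)\,dx .\label{transport}
\eeq
By (\ref{s1}), $\cD y=-R\sin x+\gamma-\mu x_\vartheta+O(\varrho)$. The choice $h(y)=y$ then gives
\[
\Sigma_\tau=-\mu\int_{\mathbb{T}}x_\vartheta^2\,d\vartheta+O(\varrho).
\]
But $\Sigma=\pi a^2+O(\varrho)$ on the complex disc, so $\Sigma_\tau=O(\varrho)$ by Cauchy's estimate. Hence $\mu=O(\varrho)$. Next, the choice $h(y)=y^2/2$ gives $\partial_\tau\av{y}_\Gamma=\gamma-R\av{\sin x}_\Gamma+O(\varrho)$. Comparing with (\ref{gammadef}) and dividing by $R$, we obtain
\[
\av{\sin x}_\Gamma=\alpha R+\eta R_\tau+O(\varrho).
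\]
Together with (\ref{s2}), this shows that the contour averages satisfy both equations (\ref{field}) up to $O(\varrho)$.

We can now specify the initial data. The atoms fill the interior of $\Gamma(0)$ uniformly, and $Z(0)=R(0)$. The frame is $\varphi=\eta^{-1}\int_0^\tau(1-g)\,d\tau'$. By (\ref{gdef}), $\varphi_\tau(0)=-\eta R^2/2-\av{y}_\Gamma$ is at most $3$ in modulus. The density is $1/\Sigma(0)\le a^{-2}$. These data therefore belong to $\mathcal{C}_{K_0}$, with $K_0=a^{-2}$.

Let $(x^\circ,y^\circ)$ be the motion of these atoms in the {\it prescribed} field, that is $x^\circ_{\tau\tau}=-R\sin x^\circ+\gamma$, and let $\hat b^\circ=\av{e^{-ix^\circ}}$. A point of $\Gamma$ with parameter $\vartheta+\int_0^\tau\omega\,d\tau'$ solves the same equation up to $O(\varrho)$. So the transported boundary stays pointwise within $C\varrho e^{2\tau}$ of $\Gamma(\tau)$. We restrict ourselves to times at which this distance is at most one, so that $\|y^\circ\|\le2$.

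By homotopy invariance of the winding number, the interiors of the two curves coincide outside the $C\varrho e^{2\tau}$-neighbourhood of $\Gamma(\tau)$. This neighbourhood has area $O(\varrho e^{2\tau})$. Hence $\hat b^\circ=\av{e^{-ix}}_\Gamma+O(\varrho e^{2\tau})$, and
\beq
\eta R_\tau=i\hat b^\circ-(ig+\alpha)R+r,\qquad |r|\le C\varrho e^{2\tau}.\label{defect}
\eeq

Finally, let $(x,y,Z)$ be the exact solution of (\ref{frame}) with the same initial data. Denote by $\tilde x,\tilde y,\tilde Z,\tilde b$ the differences between $x,y,Z,\hat b$ and $x^\circ,y^\circ,R,\hat b^\circ$. To keep the factor $1/\eta$ out of the growth rate, we use the variable $\tilde W=(g-i\alpha)\tilde Z-\tilde b$. From (\ref{frame}) and (\ref{defect}) we get $\eta\tilde Z_\tau=-i\tilde W-r$, and then
\[
\tilde W_\tau=-\frac{ig+\alpha}{\eta}\,\tilde W+\eta\gamma\tilde Z-\tilde b_\tau-\frac{g-i\alpha}{\eta}\,r .
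\]
The first term on the right cannot increase $|\tilde W|$. The other quantities obey
\[
|\tilde Z|\le2|\tilde W|+2\|\tilde x\|,\qquad |\tilde b_\tau|\le\|\tilde y\|+2\|\tilde x\|,\qquad \|\tilde y_\tau\|\le|\tilde Z|+2\|\tilde x\| .
\]
Thus $d=\|\tilde x\|+\|\tilde y\|+|\tilde W|$ satisfies $d_\tau\le8d+C\eta^{-1}\varrho e^{2\tau}$, with $d(0)=0$. It follows that $d\le C\eta^{-1}\varrho e^{8\tau}$.

Take $\tau\le c_1/16\varepsilon$, which is less than $\sigma/2\varepsilon$. On this interval $\varrho e^{8\tau}\le e^{-c_1/2\varepsilon}$, so the restriction made above holds for small $\varepsilon$. Since $\eta\ge\varepsilon$, we have $d\le C\varepsilon^{-1}e^{-c_1/2\varepsilon}$. Therefore
\[
M=|\hat b|\ge\av{\cos x}_\Gamma-C\varepsilon^{-1}e^{-c_1/2\varepsilon}\ge1-2a^2-C\varepsilon^{-1}e^{-c_1/2\varepsilon}.
\]
As $\varepsilon\le\alpha_0^2$, this exceeds $9/10$ when $\alpha_0$ is small. Returning to the time $t$ and recalling Result~\ref{r3}, we arrive at the precise form of (\ref{main}).

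\begin{result}\label{r4}
There are absolute constants $K_0,\alpha_0,c>0$ with the following property. For all $\kappa$ and $\Delta$ in the regime (\ref{regime}), there is a waterbag in $\mathcal{C}_{K_0}$ for which $M(t)\ge9/10$ for $0\le t\le c\Delta^3/\kappa$. Consequently, for $K\ge K_0$ and $0<m\le9/10$,
\[
c\,\frac{\Delta^3}{\kappa}\ \le\ \sup_{\mathcal{C}_K}\,t_m\ \le\ \frac{C_K^4}{m^8}\,\frac{\Delta^3}{\kappa}.
\]
\end{result}

\section{On the observability of the QSS lifetime\label{sec:ccl}}

Table~\ref{tab} collects the three time scales that we have obtained. They confirm the proposal of~\cite{bachelard10} and delimit it. Fix $\kappa$, and take a bounded distribution with $U<1/2$. If $\Delta\to\infty$ first, the dynamics is that of the HMF model, and $M^2\ge1-2U$ at all rescaled times. If the observation time tends to infinity first, the mean square magnetization vanishes. The two limits do not commute, and the HMF phase transition can be seen in the CARL only within a finite window of time.

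\begin{table}[!ht]
\caption{\label{tab}Time scales of the dissipative CARL in the HMF regime, up to constants.}
\begin{center}
\begin{tabular}{@{}lll}
\br
Time $t$ & Property & Validity\\
\mr
$|\delta|^{1/2}\ln(|\delta|/\kappa)$ & Trajectories still follow the HMF model & Any $N$\\
$|\delta|^{3/2}/\kappa$ & States with $U<1/2$ are still magnetized & Any $N$\\
$|\delta|^3/\kappa$ & Longest lifetime of a magnetized state & $N\to\infty$\\
\br
\end{tabular}
\end{center}
\end{table}

The mechanism can be read from (\ref{mom}). Each lost photon adds to the recoil of the atoms, and the Doppler shift then increases the detuning and weakens the trap. The cloud cannot contract in phase space, so it cannot stay in a trap that keeps shrinking. In contrast with the HMF model, adding atoms at fixed scaled parameters does not extend the lifetime indefinitely. Increasing the detuning does.

For the parameters $\kappa=0.5$ and $\delta=-5$ of the phase diagram in~\cite{bachelard10}, one has $|\delta|^3/\kappa=250$, while that diagram was recorded at $t=40$. This comparison is only indicative, since our constants are not optimized. Result~\ref{r2} also applies to the good cavity of~\cite{bachelard10}: for any $\kappa>0$, the lasing phase is a transient as well. Its bounds concern the emitted energy $X$ and the mean momentum, which are accessible through the cavity output and time-of-flight images. A cloud of finite phase-space density must eventually fall below the $t^{1/3}$ law of~\cite{kruse}.

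Several questions remain open. The waterbag of Result~\ref{r4} is specially prepared. For a general state with $U<1/2$, we have only placed the lifetime between $|\delta|^{3/2}/\kappa$ and $|\delta|^3/\kappa$. The decay in Result~\ref{r2} is proved in time average, and we do not claim that the exponent $1/4$ is optimal. Results~\ref{r2}--\ref{r4} concern the classical Vlasov dynamics, and apply to $N$ atoms in the limit $N\to\infty$ at fixed parameters and time. Finally, the decay relies on the losses, so it says nothing about the free-electron laser, for which $\kappa=0$.

\section*{References}
\begin{thebibliography}{99}
\bibitem{campa} Campa A, Dauxois T and Ruffo S 2009 {\it Phys. Rep.} {\bf 480} 57
\bibitem{antoni} Antoni M and Ruffo S 1995 {\it Phys. Rev. E} {\bf 52} 2361
\bibitem{yamaguchi} Yamaguchi Y Y, Barr\'e J, Bouchet F, Dauxois T and Ruffo S 2004 {\it Physica A} {\bf 337} 36
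\bibitem{LB} Lynden-Bell D 1967 {\it Mon. Not. R. Astron. Soc.} {\bf 136} 101
\bibitem{antoniazzi} Antoniazzi A, Fanelli D, Ruffo S and Yamaguchi Y Y 2007 {\it Phys. Rev. Lett.} {\bf 99} 040601
\bibitem{bachelard10} Bachelard R, Manos T, de Buyl P, Staniscia F, Cataliotti F S, De Ninno G, Fanelli D and Piovella N 2010 Experimental perspectives for systems based on long-range interactions, arXiv:1004.4963
\bibitem{bonifacio} Bonifacio R and De Salvo L 1994 {\it Nucl. Instrum. Methods A} {\bf 341} 360
\bibitem{kruse} Kruse D, von Cube C, Zimmermann C and Courteille Ph W 2003 {\it Phys. Rev. Lett.} {\bf 91} 183601
\bibitem{bachelard19} Bachelard R, Piovella N and Gupta S 2018 Slow dynamics and subdiffusion in a non-Hamiltonian system with long-range forces, arXiv:1807.09093
\bibitem{gupta} Gupta S and Mukamel D 2010 {\it Phys. Rev. Lett.} {\bf 105} 040602
\bibitem{schutz} Sch\"utz S, J\"ager S B and Morigi G 2016 {\it Phys. Rev. Lett.} {\bf 117} 083001
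\bibitem{berk} Berk H L, Breizman B N and Petviashvili N V 1997 {\it Phys. Lett. A} {\bf 234} 213
\bibitem{hezaveh} Hezaveh H {\it et al} 2020 Theoretical description of chirping waves using phase-space waterbags, arXiv:2012.12504
\bibitem{dobrushin} Dobrushin R L 1979 {\it Funct. Anal. Appl.} {\bf 13} 115
\bibitem{firpo} Firpo M-C and Elskens Y 1998 {\it J. Stat. Phys.} {\bf 93} 193
\bibitem{glps} Golse F, Lions P-L, Perthame B and Sentis R 1988 {\it J. Funct. Anal.} {\bf 76} 110
\bibitem{diperna} DiPerna R J and Lions P-L 1989 {\it Commun. Pure Appl. Math.} {\bf 42} 729
\bibitem{neishtadt} Neishtadt A I 1984 {\it J. Appl. Math. Mech.} {\bf 48} 133
\bibitem{kristiansen} Kristiansen K U and Wulff C 2012 Exponential estimates of symplectic slow manifolds, arXiv:1208.4219
\bibitem{hankwan} Han-Kwan D and Iacobelli M 2017 {\it Commun. Math. Sci.} {\bf 15} 481
\end{thebibliography}

\end{document}
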